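\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\Div{\operatorname{div}}
\def\diam{\operatorname{diam}}
\def\Log{\operatorname{Log}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[H\"older stability in homogeneous regions]{H\"older stability in homogeneous regions for the Calder\'on problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
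We prove an interior stability estimate of H\"older type for the planar Calder\'on problem, with no a priori regularity. Suppose that two measurable, uniformly elliptic conductivities have constant determinant on two discs which correspond to each other in harmonic coordinates. Then the two constants differ at most by a power of the distance between the Dirichlet-to-Neumann maps, whatever the conductivities are elsewhere. In particular, the values of a piecewise constant conductivity with unknown rough interfaces are H\"older stable, although the interfaces are not. Examples show that the estimate is not Lipschitz, that homogeneity cannot be replaced by real analyticity, and that there is no such estimate in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a Lipschitz domain contained in the unit disc of $\R^2=\C$. A conductivity is a measurable, real symmetric matrix function $\sigma$ on $D$ such that
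\begin{equation}\label{ell}
K^{-1}I\leq\sigma\leq KI
\end{equation}
for a fixed $K\geq 1$. We extend it by $I$ outside $D$. Its Dirichlet-to-Neumann map $\Lambda:H^{1/2}(\partial D)\to H^{-1/2}(\partial D)$ is given by
\[
\langle\Lambda f,g\rangle=\int_D\sigma\nabla u\cdot\nabla v,
\]
where $u,v\in H^1(D)$ have traces $f,g$ and $\Div(\sigma\nabla u)=0$ in $D$. The Calder\'on problem reads as follows.

\begin{prob}
Recover $\sigma$ from $\Lambda$.
\end{prob}

Uniqueness in the plane is due to Nachman \cite{Na} for scalar $W^{2,p}$ conductivities and to Astala and P\"aiv\"arinta \cite{AP} for measurable ones. Anisotropic conductivities are determined up to a change of variables \cite{ALP}. For local data we refer to the recent work \cite{H}.

Stability is much weaker. Logarithmic estimates hold under a global bound in $C^2$ \cite{L}, in $C^\alpha$ \cite{BFR} or in $H^\alpha$ \cite{CFR}, and Faraco and Prats \cite{FP} treated an arbitrary integral modulus of continuity. Santacesaria \cite{S} showed that the power of the logarithm grows with the global smoothness, and suggested that this indicates how stable the smooth part of a singular coefficient should be. The logarithm cannot be removed \cite{M}, not even for a homogeneous inclusion of unknown smooth shape \cite{DR}. Under \eqref{ell} alone, even the mean value of a scalar conductivity is a discontinuous function of $\Lambda$ \cite{AC}. What survives is a qualitative statement on $G$-convergence modulo changes of variables \cite{FKR}; see also the discussion in \cite{A2}.

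Interior estimates of Lipschitz or H\"older type are known when the whole conductivity is described by finitely many parameters. Examples are piecewise constant conductivities on a known partition \cite{AV}, polygonal inclusions \cite{BFV} and finite-dimensional analytic families \cite{Ca}. In applications, however, one often wants the conductivity of one material, while its shape and its surroundings are unknown and irregular. This leads to the problem studied here.

\begin{prob}
Knowing $\Lambda$ up to an error, estimate the value of $\sigma$ in a region where it is homogeneous, with no information on $\sigma$ elsewhere.
\end{prob}

The scalar which is invariant under changes of variables is $\sqrt{\det\sigma}$; it equals $\sigma$ in the isotropic case. Points have to be compared in an invariant way as well. Let $X_\sigma:\C\to\C$ be the \emph{harmonic coordinates} of $\sigma$, defined by
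\[
\Div(\sigma\nabla X_\sigma)=0\ \text{ in }\C,\qquad X_\sigma(z)-z\to0\ \text{ as }z\to\infty.
\]
This map is a bi-H\"older homeomorphism (see Lemma \ref{basic}, and \cite{AN}). Given two conductivities, we set
\[
F=X_{\sigma_2}^{-1}\circ X_{\sigma_1},\qquad \|\Lambda_1-\Lambda_2\|=\|\Lambda_1-\Lambda_2\|_{H^{1/2}\to H^{-1/2}}.
\]
If $\sigma_2$ is obtained from $\sigma_1$ by a quasiconformal change of variables which is the identity outside $D$, then $F$ is that change of variables. We write $B_r(x)$ for open discs. Our results are the following.

\begin{theo}\label{main}
For every $0<r\leq1$ there are constants $C,\theta>0$, depending only on $D$, $K$ and $r$, with the following property. Let $\sigma_1,\sigma_2$ satisfy \eqref{ell}, let $x\in D$, and suppose that
\[
\sqrt{\det\sigma_1}=c_1\ \text{ a.e. in }B_r(x),\qquad \sqrt{\det\sigma_2}=c_2\ \text{ a.e. in }B_r(F(x)),
\]
where $c_1,c_2$ are constants. Then
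\begin{equation}\label{mainest}
|c_1-c_2|\leq C\,\|\Lambda_1-\Lambda_2\|^{\theta}.
\end{equation}
\end{theo}

The map $F$ cannot be omitted, even for scalar conductivities (see the end of Section \ref{secopt}). It does disappear under any common integral modulus of continuity, and the exponent is then explicit.

\begin{theo}\label{compact}
Let $\cK$ be a compact subset of $L^1(D)$ consisting of scalar conductivities which satisfy \eqref{ell}. If $\sigma_1,\sigma_2\in\cK$ are equal to constants $c_1,c_2$ on a disc $B_r(x)\subset D$, then
\[
|c_1-c_2|\leq C(D,K,\cK,r)\,\|\Lambda_1-\Lambda_2\|^{r/4}.
\]
\end{theo}

The following consequence of Theorem \ref{main} involves no locations at all.

\begin{cor}\label{phases}
Let $r>0$ and let $\omega$ be a positive function on $(0,1]$. For $j=1,2$, let $\sigma_j$ satisfy \eqref{ell} and suppose that
\begin{enumerate}
\item[(a)] $\sqrt{\det\sigma_j}$ takes values in a finite set $V_j$, and each element of $V_j$ is its value on some disc of radius $r$ in $D$;
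\item[(b)] every disc of radius $t$ in $D$ contains a disc of radius $\omega(t)$ on which $\det\sigma_j$ is constant.
\end{enumerate}
Then the Hausdorff distance between $V_1$ and $V_2$ is at most $C\|\Lambda_1-\Lambda_2\|^\theta$, where $C,\theta>0$ depend only on $D,K,r,\omega$.
\end{cor}

Condition (b) allows unknown Lipschitz interfaces and many fractal ones. Thus the material constants of a composite body are H\"older stable, while its geometry is at best logarithmically stable \cite{DR}. To our knowledge, \eqref{mainest} is the first interior estimate of H\"older type for this problem in which the surrounding medium is an arbitrary unknown measurable conductivity. The next theorem marks its limits.

\begin{theo}\label{opt}
Let $D$ be the unit disc in \textup{(i)} and \textup{(ii)}.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for $K\geq2$ and $r\leq1/4$, the exponent in \eqref{mainest} cannot exceed $C/\log(1/r)$. The same is true in Theorem \ref{compact}, for a suitable $\cK$.
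\item[(ii)] For every $N$ there are uniformly elliptic, smooth, radial scalar conductivities $\sigma_1^\eps,\sigma_2^\eps$, $0<\eps<\eps_0$, which attain their maxima in a fixed annulus, are uniformly real analytic in that annulus, and satisfy
\[
\|\Lambda_1^\eps-\Lambda_2^\eps\|\leq C_N\eps^N,\qquad |\max\sigma_1^\eps-\max\sigma_2^\eps|\geq\eps^3/C_N.
\]
\item[(iii)] In the unit ball of $\R^d$, $d\geq3$, there is a uniformly elliptic sequence of radial scalar conductivities, all equal to $2^{2-d}$ for $|x|<1/4$, whose Dirichlet-to-Neumann maps converge in norm to that of the conductivity $1$.
\end{enumerate}
\end{theo}

The reason for (ii) is that a thin rough layer can act on the medium behind it as a flow of the modified Korteweg--de Vries hierarchy. Such flows leave constants unchanged, but they deform other analytic profiles. We do not determine the best exponent in Theorem \ref{compact}, and the exponent in Theorem \ref{main} is not explicit.

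The proofs use the exponentially growing solutions of \cite{AP} and their $\bar\partial$-equation in the spectral parameter $k$, which are recalled in Section \ref{secpre}. Unlike \cite{S,BFR,FP}, we do not solve this equation in the whole $k$-plane, since its unknown tail is the source of the logarithm. Instead, in Section \ref{sectau}, we derive a bilinear identity for the solutions of the two conductivities on a single circle $|k|=\rho$. It is modelled on the bilinear identities of soliton theory \cite{DJKM} and on the duality for generalised analytic functions \cite{V}.

For measurable conductivities the phases of these solutions have no uniform limit as $k\to\infty$. In Section \ref{secphase} we show that they are nevertheless almost independent of $k$ on \emph{some} circle whose radius is comparable to $|\log\|\Lambda_1-\Lambda_2\||$. This comes from a pigeonhole argument for the subadditive matrices of homogenization theory \cite{DM,AKM}. The phases of the two conductivities are then matched by a variant of the degree argument of \cite[Section 8]{AP}.

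In a homogeneous region the bilinear identity expresses $c_1-c_2$ through products of a holomorphic and an antiholomorphic function, oscillating at frequency $\rho$. Their Gaussian averages are exponentially small. This gives Theorems \ref{main} and \ref{compact} in Section \ref{secpf}. The examples are constructed in Section \ref{secopt}.

\section{Preliminaries}\label{secpre}
The letter $C$ stands for constants which depend only on $D$ and $K$, unless other parameters are indicated. We write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$ and $e_k(z)=e^{i(kz+\bar k\bar z)}$. The Cauchy and Beurling transforms are denoted by $\cC$ and $\cS$, and $J$ is the rotation by $\pi/2$.

By a \emph{principal map} we mean a $K$-quasiconformal homeomorphism $\varphi$ of $\C$, conformal for $|z|>3$, with $\varphi(z)=z+O(1/z)$. Such maps form a compact family for uniform convergence. With $t=|z-z'|$, they satisfy
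\begin{gather}
|\varphi(z)-z|\leq \frac{C}{1+|z|},\quad \frac{\min(t,t^K)}{C}\leq|\varphi(z)-\varphi(z')|\leq C\max(t,t^{1/K}),\label{holder}\\
(\diam\varphi(Q))^2\leq C|\varphi(Q)|,\qquad \|\nabla\varphi\|_{L^q(Q_0)}\leq C.\label{qs}
\end{gather}
Here $Q$ is any square, $Q_0=[-4,4]^2$ and $q=q(K)>2$. See \cite[Chapters 3 and 5]{AIM}.

For a symmetric matrix $a$ satisfying \eqref{ell}, put
\[
\nu(a)=\frac{a_{22}-a_{11}-2ia_{12}}{a_{11}+a_{22}+2\sqrt{\det a}},\qquad |\nu(a)|\leq\kappa:=\frac{K-1}{K+1}.
\]
If $a$ is constant, $c=\sqrt{\det a}$ and $\nabla V=Ja\nabla U$, a direct computation gives
\begin{equation}\label{const}
(\bar\partial-\nu(a)\partial)\big(c^{1/2}U+ic^{-1/2}V\big)=0.
\end{equation}

Let $\Psi$ be the principal solution of $\bar\partial\Psi=\nu(\sigma)\partial\Psi$, and let $\gamma=\sqrt{\det\sigma}\circ\Psi^{-1}$. By \cite[Lemma 3.1]{ALP}, $u$ solves $\Div(\gamma\nabla u)=0$ if and only if $u\circ\Psi$ solves the equation with conductivity $\sigma$. In particular $X_\sigma=X_\gamma\circ\Psi$. We have $K^{-1}\leq\gamma\leq K$, and $\gamma=1$ for $|z|>2$ by Koebe's theorem. If $\sigma$ is scalar, then $\Psi(z)=z$ and $\gamma=\sigma$.

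We call $f\in W^{1,2}_{\rm loc}$ \emph{$\gamma$-analytic} if $\nabla\Imm f=\gamma J\nabla\Ree f$. Equivalently, $\bar\partial f=\mu\,\overline{\partial f}$ with $\mu=(1-\gamma)/(1+\gamma)$. These functions form a real vector space.

\begin{prop}[see {\cite[Sections 4 and 5]{AP}}]\label{cgo}
For every $k\in\C$ there are unique solutions $f_\pm(\cdot,k)\in W^{1,2}_{\rm loc}(\C)$ of $\bar\partial f_\pm=\pm\mu\,\overline{\partial f_\pm}$ with $f_\pm=e^{ikz}(1+O(1/z))$. For each $z$ they are of class $C^1$ in $k$. Put
\[
\cA=\tfrac12(f_++f_-),\quad \cB=\tfrac12(f_+-f_-),\quad u=\cA+\overline{\cB},\quad \tilde u=\cA-\overline{\cB},
\]
and define $\tau(k)$ by $\cB=e^{ikz}\big(\overline{\tau(k)}/z+O(z^{-2})\big)$. Then $\Div(\gamma\nabla u)=0$ and
\begin{equation}\label{dbar}
\partial_{\bar k}u=-i\tau(k)\,\bar u,\qquad \partial_{\bar k}\tilde u=i\tau(k)\,\overline{\tilde u}.
\end{equation}
For $k=0$ one has $u=\tilde u=1$ and $\tau=0$.
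\end{prop}

For $|\alpha|=1$ the function $f_\alpha=\alpha\cA+\bar\alpha\cB=(\Ree\alpha)f_++(\Imm\alpha)\,if_-$ is $\gamma$-analytic, and
\begin{equation}\label{reim}
f_\alpha=\Ree(\alpha u)+i\Imm(\alpha\tilde u).
\end{equation}
Parts (i) and (ii) of the next lemma are essentially in \cite{AP}.

\begin{lem}\label{basic}
\textup{(i)} For $k\neq0$ we have $f_\alpha=\alpha e^{ik\varphi_\alpha}$, where $\varphi_\alpha(\cdot,k)$ is a principal map.

\textup{(ii)} We have $|\tau|\leq2$, and $u$ has no zeros. Let $\log u$ be the continuous branch on $\C\times\C$ which vanishes for $k=0$. If $|\varphi_\alpha(z,k)-w|\leq\eps$ for all $\alpha$, then at $(z,k)$
\begin{equation}\label{size}
|u|,|\tilde u|\leq e^{\eps|k|}|e^{ikw}|,\qquad |\log u-ikw|\leq2\eps|k|+\pi.
\end{equation}

\textup{(iii)} $X_\gamma$ is a homeomorphism of $\C$ satisfying \eqref{holder}, and $\partial_ku(z,0)=iX_\gamma(z)$.

\textup{(iv)} On an open set where $\gamma$ equals a constant $c$, the function $P^+=c^{1/2}u+c^{-1/2}\tilde u$ is holomorphic and $P^-=c^{1/2}u-c^{-1/2}\tilde u$ is antiholomorphic.
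\end{lem}

\begin{proof}
(i) By Sto\"ilow factorization, $f_\alpha=h\circ\varphi_\alpha$ with $\varphi_\alpha$ principal and $h$ entire. Since $h(w)e^{-ikw}\to\alpha$ at infinity, Liouville's theorem gives $h(w)=\alpha e^{ikw}$.

(ii) No $f_\alpha$ vanishes, so $|\cA|\neq|\cB|$. Hence $|\cB|<|\cA|$ everywhere, because this holds near infinity. The Schwarz lemma for $\cB/\cA$ in $|z|>2$ gives $|\tau|\leq2$. Both $|u|$ and $|\tilde u|$ lie between
\[
|\cA|-|\cB|=\min_\alpha|f_\alpha|\quad\text{and}\quad|\cA|+|\cB|=\max_\alpha|f_\alpha|.
\]
This proves the first bound in \eqref{size} and shows that $|\Ree(\log u-ikw)|\leq\eps|k|$.

By (i) and \eqref{holder}, $u$ is jointly continuous, and $ue^{-ikz}\to1$ as $z\to\infty$, uniformly for bounded $k$. Therefore
\[
\log u-ik\varphi_1=\Log(1+\overline{\cB}/\cA)-\Log(1+\cB/\cA),
\]
as both sides vanish at $z=\infty$; here $\varphi_1$ is $\varphi_\alpha$ for $\alpha=1$. The imaginary part of the right-hand side is at most $\pi$ in modulus, and \eqref{size} follows.

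(iii) Let $|\beta|=1$, $\alpha=-i\beta$ and $k=t>0$. Then $(f_\alpha-\alpha)/t=\beta\varphi_\alpha+O(t)$ locally uniformly. Along a sequence $t\to0$ this converges to a $\gamma$-analytic function $g_\beta$ such that $\bar\beta g_\beta$ is principal. This proves the existence of $X_\gamma$, and the maximum principle gives its uniqueness and the identity $\Ree g_\beta=\Ree(\beta X_\gamma)$. By \eqref{reim} and $\tau(0)=0$ we obtain $\partial_ku(z,0)=iX_\gamma(z)$.

The function $g_\beta$ is determined by its real part and its behaviour at infinity, so it is real-linear in $\beta$. Thus $g_\beta(z)-g_\beta(z')$ describes a centred ellipse, whose semi-axes obey the two-sided bound in \eqref{holder}. The number $|X_\gamma(z)-X_\gamma(z')|$ is the largest real part of a point of this ellipse, so it lies between the semi-axes. Hence $X_\gamma$ is injective and satisfies \eqref{holder}. It is onto because $X_\gamma(z)-z$ is bounded.

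(iv) By \eqref{const} and \eqref{reim}, $\alpha P^++\overline{\alpha P^-}$ is holomorphic for every $\alpha$.
\end{proof}

It follows from (i), \eqref{holder} and \eqref{reim} that, for $z$ in a bounded set,
\begin{equation}\label{crude}
|u|,|\tilde u|\leq e^{C|k|},\qquad |u-1|\leq C|k|e^{C|k|}.
\end{equation}

From now on a subscript $j=1,2$ on $\gamma,\Psi,u,\tilde u,\tau,\cA,\cB,P^\pm$ refers to $\sigma_j$, and $\delta$ is any positive number such that $\|\Lambda_1-\Lambda_2\|\leq\delta$.

\section{From $\Lambda$ to $\tau(k)$}\label{sectau}
The first lemma is a form of Alessandrini's identity \cite{A1}.

\begin{lem}\label{taulem}
Let $U_1=u_1(\Psi_1(\cdot),k)$ and $U_2=\overline{u_2(\Psi_2(\cdot),-k)}$. Then
\begin{gather}
\bar k\,\tau_j(-k)=k\,\overline{\tau_j(k)},\qquad j=1,2,\label{sym}\\
4\pi i\,\bar k\,(\tau_2(k)-\tau_1(k))=\langle(\Lambda_1-\Lambda_2)U_1,U_2\rangle,\label{aless}\\
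|\tau_1(k)-\tau_2(k)|\leq C\delta|k|e^{C|k|}.\label{taudiff}
\end{gather}
\end{lem}

\begin{proof}
The function $U_j$ solves the equation with conductivity $\sigma_j$ in $\C$. For large $R$, Green's formula gives
\[
\langle(\Lambda_1-\Lambda_2)U_1,U_2\rangle=\int_{|z|=R}(U_2\,\partial_rU_1-U_1\,\partial_rU_2)\,|dz|.
\]
Near this circle $U_j=h_j+\bar g_j$, with the holomorphic functions
\[
h_1=\cA_1(\Psi_1,k),\quad g_1=\cB_1(\Psi_1,k),\quad h_2=\cB_2(\Psi_2,-k),\quad g_2=\cA_2(\Psi_2,-k).
\]
The mixed terms are exact differentials, so the integral equals
\[
-2i\oint h_2\,dh_1+\overline{-2i\oint g_2\,dg_1}.
\]
Since $\Psi_j=z+O(1/z)$, we have
\[
h_2h_1'=ik\,\overline{\tau_2(-k)}/z+O(z^{-2}),\qquad g_2g_1'=ik\,\overline{\tau_1(k)}/z+O(z^{-2}).
\]
Consequently
\[
\langle(\Lambda_1-\Lambda_2)U_1,U_2\rangle=4\pi i\big(k\,\overline{\tau_2(-k)}-\bar k\,\tau_1(k)\big).
\]
For two equal conductivities this is \eqref{sym}, and then \eqref{aless} follows. In \eqref{aless} we may replace $U_j$ by $U_j-1$. By \eqref{crude} and Caccioppoli's inequality, $\|U_j-1\|_{H^1(D)}\leq C|k|e^{C|k|}$, which proves \eqref{taudiff}.
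\end{proof}

We denote by $[\,\cdot\,]_\rho$ the mean value over the circle $|k|=\rho$.

\begin{prop}\label{bil}
Let $z,z'\in\C$, and let the pair $(p(k),q(k))$ be either $(u_1(z,k),\tilde u_2(z',-k))$ or $(\tilde u_1(z,k),u_2(z',-k))$. Then, for every $\rho>0$,
\begin{equation}\label{bilest}
\big|\Ree[pq]_\rho-1\big|\leq\frac1\pi\int_{|k|<\rho}|\tau_1-\tau_2|\,|p|\,|q|\,\frac{d\Ree k\,d\Imm k}{|k|}.
\end{equation}
For $z,z'$ in a bounded set the right-hand side is at most $C\delta e^{C\rho}$.
\end{prop}

\begin{proof}
By \eqref{dbar} we have $\partial_{\bar k}p=\mp i\tau_1(k)\bar p$ and $\partial_{\bar k}q=\mp i\tau_2(-k)\bar q$, with the upper sign for the first pair. Using \eqref{sym}, we find
\[
\frac{\partial_{\bar k}(pq)}{k}=\mp\frac{i}{|k|^2}\Big(\bar k\,\tau_1(k)\,\bar pq+k\,\overline{\tau_2(k)}\,p\bar q\Big).
\]
The bracket would be real if $\tau_2(k)$ were replaced by $\tau_1(k)$. Hence the real part of this expression is at most $|\tau_1-\tau_2||p||q|/|k|$ in modulus. Now take real parts in the Cauchy--Pompeiu formula
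\[
[pq]_\rho-p(0)q(0)=\frac1\pi\int_{|k|<\rho}\frac{\partial_{\bar k}(pq)}{k}\,d\Ree k\,d\Imm k,
\]
where $p(0)q(0)=1$. The last assertion follows from \eqref{crude} and \eqref{taudiff}.
\end{proof}

\section{Estimates on the exponentially growing solutions}\label{secphase}
We write $\varphi_\alpha^j$ for the phases of $\gamma_j$. This section is mainly devoted to the following statement.

\begin{prop}\label{good}
Let $0<\eps\leq1$. There are $M,\lambda_0\geq1$, depending only on $K$ and $\eps$, such that for all $\gamma_1,\gamma_2$ and all $\lambda\geq\lambda_0$ one can find $\rho\in[\lambda/M,\lambda]$ and principal maps $\Phi_1,\Phi_2$ with these properties:
\begin{enumerate}
\item[(a)] $|\varphi^j_\alpha(z,k)-\Phi_j(z)|\leq\eps$ for all $z\in\C$, $|k|=\rho$ and $|\alpha|=1$;
\item[(b)] $\Phi_j$ is conformal near $z$ whenever $\gamma_j$ is constant on $B_\eps(z)$.
\end{enumerate}
If $\gamma\in\cK$, with $\cK$ as in Theorem \ref{compact}, then $|\varphi_\alpha(z,k)-z|\leq\eps$ for all $z$ and $\alpha$, as soon as $|k|\geq k_0(K,\cK,\eps)$.
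\end{prop}

The last assertion is a known type of estimate \cite{AP,FP}; we obtain it from the same proof.

For a square $Q$, define a symmetric matrix $a(Q)$ by
\[
\xi\cdot a(Q)\xi=\min\Big\{\frac1{|Q|}\int_Q\gamma|\nabla v|^2:\ v(x)-\xi\cdot x\in H^1_0(Q)\Big\}.
\]
The same definition applies to matrix conductivities. The matrix $a(Q)$ lies between the harmonic and the arithmetic mean of the conductivity over $Q$. By gluing minimizers one sees that it is subadditive: if $Q$ is cut into equal squares $Q'$, then $a(Q)$ is at most the average of the $a(Q')$.

Let $a_l$ be the function equal to $a(Q)$ on each dyadic square $Q$ of side $2^{-l}$. We call such a square \emph{$n$-regular} if
\[
\frac1{|Q|}\int_Q|a_{l+n}-a(Q)|^2\leq\frac1n,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{lem}\label{pigeon}
Let $n\geq1$ and $n'=n\lceil256K^2n^2\rceil$. For every $l_0\geq0$ there is $l\in[l_0,l_0+n']$ such that, for both $\gamma_1$ and $\gamma_2$, the dyadic squares of side $2^{-l}$ in $Q_0$ which are not $n$-regular have total area at most $1/n$.
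\end{lem}

\begin{proof}
Let $E_l=\int_{Q_0}|a_l|^2$, so that $0\leq E_l\leq128K^2$. By subadditivity, the mean of $a_{l+n}-a_l$ over each square of side $2^{-l}$ is nonnegative. The trace of a product of two nonnegative matrices is nonnegative, so
\[
E_{l+n}-E_l=\int_{Q_0}|a_{l+n}-a_l|^2+2\int_{Q_0}\operatorname{tr}\big(a_l(a_{l+n}-a_l)\big)\geq\int_{Q_0}|a_{l+n}-a_l|^2.
\]
Add these inequalities over both conductivities and over $l=l_0,l_0+n,\dots,l_0+n'-n$. For one of these $l$, the last integral is at most $n^{-2}$ for both conductivities. Chebyshev's inequality concludes the proof.
\end{proof}

We recall Spagnolo's compactness theorem; see \cite{JKO}. A sequence of conductivities $\gamma_n$ satisfying \eqref{ell} on a square has a subsequence which $G$-converges to a symmetric matrix function $b$ satisfying \eqref{ell}. Along it, the minimal energies on every subsquare converge to those of $b$. Moreover, if solutions $v_n$ converge to $v$ weakly in $H^1_{\rm loc}$, then $\gamma_n\nabla v_n\to b\nabla v$ weakly in $L^2_{\rm loc}$.

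Fix a smooth radial function $\chi\geq0$ with integral one and compact support in the unit disc, and put $\chi_t=t^{-2}\chi(\cdot/t)$.

\begin{lem}\label{local}
There is $C_1=C_1(K)$, and for every $L\geq16$ an integer $n=n(K,L)\geq L$, such that the following holds. Let $Q$ be an $n$-regular square of side $s$, let $L\leq s|k|\leq2L$, and let $|\alpha|=1$. Let $\varphi$ be a $K$-quasiconformal homeomorphism of $\C$ such that $\alpha e^{ik\varphi}$ is $\gamma$-analytic in $Q$ and $\diam\varphi(Q)\leq Ls$. Then, with $t=sL^{-1/2}$,
\begin{equation}\label{locest}
\big|(\bar\partial-\nu(a(Q))\partial)(\varphi*\chi_t)\big|\leq C_1L^{-1/2}
\end{equation}
at all points of $Q$ whose distance from $\partial Q$ is at least $t$.
\end{lem}

\begin{proof}
After a translation and a dilation, $Q$ is the unit square and $\varphi$ vanishes at its centre. This only changes $\alpha$ and multiplies $\alpha e^{ik\varphi}$ by a positive constant.

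Fix $L$ and suppose that there is a counterexample $(\gamma_n,\varphi_n,k_n,\alpha_n)$ for every $n\geq L$. By quasisymmetry the maps $\varphi_n$ are locally equicontinuous. Passing to a subsequence, we may assume that $\varphi_n\to\varphi$ locally uniformly, that $k_n\to k$ and $\alpha_n\to\alpha$, that the matrices $a(Q)$ of $\gamma_n$ converge to a matrix $a_*$, and that $\gamma_n$ $G$-converges to some $b$ in $Q$.

We claim that $b=a_*$. Let $b(Q')$ be the matrices associated with $b$. For a dyadic subsquare $Q'$, subadditivity and $n$-regularity give $b(Q')\leq a_*$ in the limit. On the other hand, the average of the $b(Q')$ over the subsquares of one size is at least $b(Q)=a_*$. Hence $b(Q')=a_*$ for all $Q'$. Since $b(Q')$ lies between the harmonic and the arithmetic mean of $b$, Lebesgue's differentiation theorem proves the claim.

By Caccioppoli's inequality the functions $\alpha_ne^{ik_n\varphi_n}$ are bounded in $H^1_{\rm loc}(Q)$. Their limit $f=\alpha e^{ik\varphi}$ therefore satisfies $\nabla\Imm f=Ja_*\nabla\Ree f$. Put $c=\sqrt{\det a_*}$ and
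\[
H=c^{1/2}\Ree f+ic^{-1/2}\Imm f.
\]
The quotient $H/f$ has positive real part, and its modulus lies in $[K^{-1/2},K^{1/2}]$. So the function $h=\varphi+(ik)^{-1}\Log(H/f)$ satisfies
\[
|h-\varphi|\leq C/L,\qquad \alpha e^{ikh}=H.
\]
By \eqref{const}, $(\bar\partial-\nu(a_*)\partial)h=0$ in $Q$. Thus, at distance at least $t$ from $\partial Q$,
\[
\big|(\bar\partial-\nu(a_*)\partial)(\varphi*\chi_t)\big|=\big|(\varphi-h)*(\bar\partial-\nu(a_*)\partial)\chi_t\big|\leq\frac{C_2}{Lt}=C_2L^{-1/2},
\]
where $C_2=C_2(K)$. The left-hand side of \eqref{locest} converges uniformly along our sequence. With $C_1=C_2+1$ we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Let $L$ be large, to be chosen in terms of $K$ and $\eps$, and take $n$ from Lemma \ref{local}. Let $\gamma$ be one of the two conductivities. Let $s=2^{-l}\leq\eps/4$ be such that the squares of side $s$ in $Q_0$ which are not $n$-regular have total area at most $1/n$.

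Put $\nu=\nu(a_l)$, which vanishes for $|z|>3$, and let $\Phi$ be the principal solution of $\bar\partial\Phi=\nu\,\partial\Phi$. Since $\nu=0$ on every square where $\gamma$ is constant, (b) holds.

Let $L\leq s|k|\leq2L$, $\varphi=\varphi_\alpha(\cdot,k)$ and $t=sL^{-1/2}$. Consider
\[
g=(\bar\partial-\nu\partial)(\varphi*\chi_t).
\]
For $|z|>3$ we have $\varphi*\chi_t=\varphi$ and $g=0$. Moreover $\|g\|_{L^q}\leq C$ by \eqref{qs}. Lemma \ref{local} gives $|g|\leq C_1L^{-1/2}$ outside the union of three subsets of $Q_0$:
\begin{itemize}
\item the squares which are not $n$-regular, of total area at most $1/L$;
\item the squares with $\diam\varphi(Q)>Ls$, of total area at most $C/L^2$, by \eqref{qs} and $|\varphi(Q_0)|\leq C$;
\item the $t$-neighbourhood of the grid, of area at most $CL^{-1/2}$.
\end{itemize}
Fix $p\in(2,q)$ such that $\kappa\|\cS\|_{L^p\to L^p}<1$. By H\"older's inequality, $\|g\|_{L^p}\leq CL^{-\vartheta}$ with $\vartheta=\vartheta(K)>0$.

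The function $\varphi*\chi_t-\Phi$ vanishes at infinity and is mapped to $g$ by $\bar\partial-\nu\partial$. Hence
\[
\varphi*\chi_t-\Phi=\cC(I-\nu\cS)^{-1}g.
\]
The function $(I-\nu\cS)^{-1}g$ is supported in $|z|\leq3$, so the right-hand side is bounded by $C\|g\|_{L^p}$. Also $|\varphi-\varphi*\chi_t|\leq Ct^{1/K}$. For $L$ large enough we conclude that
\begin{equation}\label{close}
\|\varphi_\alpha(\cdot,k)-\Phi\|_{L^\infty(\C)}\leq\eps/2\qquad\text{for }L\leq s|k|\leq2L,\ |\alpha|=1.
\end{equation}

Given $\lambda$, let $l_0$ be the largest integer with $2^{l_0+n'}L\leq\lambda$. If $\lambda_0$ is large, then $2^{-l_0}\leq\eps/4$. Take $l$ from Lemma \ref{pigeon} and put $\rho=2^lL$. Then (a) and (b) hold, with $M=2^{n'+1}$.

Finally let $\gamma\in\cK$. The dyadic means of $\gamma$ and of $1/\gamma$ converge uniformly on $\cK$, so $a_l\to\gamma I$ in $L^2(Q_0)$, uniformly on $\cK$. Hence \eqref{close} is available for all large $l$. Moreover $\|\nu\|_{L^p}\to0$, so that $\Phi(z)-z=\cC(I-\nu\cS)^{-1}\nu\to0$ uniformly. Every large $|k|$ belongs to an interval $[2^lL,2^{l+1}L]$, and the last assertion follows.
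\end{proof}

The maps $\Phi_1,\Phi_2$ depend on $\rho$. The next lemma shows that the correspondence between points which they define is nevertheless close to the one given by harmonic coordinates.

\begin{lem}\label{match}
There is $C_0=C_0(D,K)$ with the following property. In the situation of Proposition \ref{good}, assume that $\eps\rho\geq\pi$ and $\delta\leq e^{-C_0\rho}$. Then
\[
X_{\gamma_1}(z)=X_{\gamma_2}(z')\quad\Longrightarrow\quad|\Phi_1(z)-\Phi_2(z')|<7\eps.
\]
\end{lem}

\begin{proof}
Let $g(k)=\log u_1(z,k)-\log u_2(z',k)$. By Lemma \ref{basic}(iii) and $\tau_j(0)=0$, we have $g=o(|k|)$ as $k\to0$. Since $\bar u/u=e^{-2i\Imm\log u}$, equation \eqref{dbar} gives
\[
\partial_{\bar k}g=\beta g+\eta,\qquad|\beta|\leq2|\tau_1|\leq4,\qquad|\eta|\leq|\tau_1-\tau_2|\leq C\delta|k|e^{C|k|}.
\]
Extend $\beta$ and $\eta$ by zero outside $|k|<\rho$, and put
\[
w=\cC\beta,\qquad R=\cC(e^{-w}k^{-2}\eta).
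\]
The function $w$ is continuous and $|w|\leq8\rho$. The function $R$ is continuous for $k\neq0$ and grows at most logarithmically at $0$. On $|k|=\rho$ it satisfies $|R|\leq C\delta e^{C\rho}$.

The function $G=e^{-w}k^{-2}g-R$ is holomorphic for $0<|k|<\rho$ and is $o(1/|k|)$ at the origin. So it is holomorphic in the disc, and continuous up to the boundary.

Suppose that $d=\Phi_1(z)-\Phi_2(z')$ satisfies $|d|\geq7\eps$. By \eqref{size} we have $|g-ikd|\leq6\eps\rho$ on $|k|=\rho$. Hence $|g|\geq1$ there, and $g$ has winding number $1$ on this circle. Thus $e^{-w}k^{-2}g$ has winding number $-1$ and modulus at least $\rho^{-2}e^{-8\rho}$, which exceeds $|R|$ if $C_0$ is large. Then $G$ has winding number $-1$, contradicting the argument principle.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{compact}}\label{secpf}
The exponential gain comes from a contour deformation of the kind used in analytic microlocal analysis.

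\begin{lem}\label{gauss}
Let $r,\rho>0$, and let $dm$ be the probability measure on $B_r(w_0)$ with density proportional to $e^{-\rho|w-w_0|^2/r}$. If $p,q$ are bounded holomorphic functions on $B_r(w_0)$ and $|k|=\rho$, then
\[
\Big|\int e_k\,p\,\bar q\,dm\Big|\leq\sqrt2\,(1+\rho r)\,e^{-3\rho r/4}\sup|p|\sup|q|.
\]
\end{lem}

\begin{proof}
After a translation, a rotation and a dilation we may take $w_0=0$, $r=1$ and $k=\rho$. By approximation we may assume that $p,q$ are holomorphic near the closed disc. Put $q^*(w)=\overline{q(\bar w)}$. The unnormalized integral is
\[
\iint_{x^2+y^2<1}e^{-\rho(x^2+y^2)+2i\rho x}\,p(x+iy)\,q^*(x-iy)\,dx\,dy.
\]
For fixed $y$, move $x$ to $x+ih$, where $h=(1-x^2-y^2)/2$. The endpoints stay fixed. The arguments of $p$ and $q^*$ remain in the closed disc, since $|w|+(1-|w|^2)/2\leq1$. On the new contour the real part of the exponent is
\[
-\rho(x^2+y^2-h^2)-2\rho h=-\rho+\rho h^2\leq-3\rho/4,
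\]
and $|1+i\partial_xh|\leq\sqrt2$. It remains to divide by the total mass, which is $\pi(1-e^{-\rho})/\rho\geq\pi/(1+\rho)$.
\end{proof}

\begin{lem}\label{key}
For $j=1,2$, let $z_j(w)$ be a holomorphic map from $B_r(w_0)$ into an open set where $\gamma_j$ equals a constant $c_j$. Suppose that
\[
|u_j(z_j(w),k)|,\ |\tilde u_j(z_j(w),k)|\leq N|e^{ikw}|\qquad\text{for }w\in B_r(w_0),\ |k|=\rho.
\]
Suppose also that the left-hand side of \eqref{bilest} is at most $\eta$ for both pairs, whenever $z=z_1(w)$ and $z'=z_2(w)$. Then
\[
|c_1-c_2|\leq C\big(N^2(1+\rho r)e^{-3\rho r/4}+\eta\big).
\]
\end{lem}

\begin{proof}
We evaluate functions with subscript $1$ at $(z_1(w),k)$, and functions with subscript $2$ at $(z_2(w),-k)$. In the notation of Lemma \ref{basic}(iv),
\[
u_j=\tfrac12c_j^{-1/2}(P_j^++P_j^-),\qquad\tilde u_j=\tfrac12c_j^{1/2}(P_j^+-P_j^-).
\]
With $t=(c_2/c_1)^{1/2}$, it follows that
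\[
t^{-1}u_1\tilde u_2-t\,\tilde u_1u_2=\tfrac12\big(P_1^-P_2^+-P_1^+P_2^-\big).
\]
Therefore, for every $w\in B_r(w_0)$,
\begin{equation}\label{keyid}
\Big|t^{-1}-t-\tfrac12\Ree\big[P_1^-P_2^+-P_1^+P_2^-\big]_\rho\Big|\leq C\eta.
\end{equation}
Now $P_1^+P_2^-=e_k(w)\,p\,\bar q$, where
\[
p=e^{-ikw}P_1^+,\qquad q=e^{ikw}\,\overline{P_2^-}
\]
are holomorphic in $w$ and bounded by $CN$. The complex conjugate of $P_1^-P_2^+$ has the same form.

Integrate \eqref{keyid} against the measure $dm$ of Lemma \ref{gauss}, which does not depend on the direction of $k$. Applying that lemma for each $k$, we obtain the stated bound for $|t^{-1}-t|$. Finally $|c_1-c_2|=(c_1c_2)^{1/2}|t^{-1}-t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove that $|c_1-c_2|\leq C\delta^\theta$ when $\delta$ is small in terms of $D,K,r$. Put $x_1=\Psi_1(x)$ and $x_2=\Psi_2(F(x))$. These points lie in a fixed bounded set, and $X_{\gamma_1}(x_1)=X_{\gamma_2}(x_2)$.

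By \eqref{holder} there are $0<r_2\leq r_1\leq1$, depending only on $K$ and $r$, such that $\gamma_j=c_j$ on $B_{2r_1}(x_j)$, and such that every principal map $\Phi$ satisfies
\[
\Phi(B_{r_1}(x_j))\supset B_{2r_2}(\Phi(x_j)).
\]
Enlarge the constant $C_0$ of Lemma \ref{match} so that the right-hand side of \eqref{bilest} is at most $C\delta e^{C_0\rho}$ for $z\in B_1(x_1)$ and $z'\in B_1(x_2)$. Apply Proposition \ref{good} with
\[
\eps=\frac{r_2}{8},\qquad\lambda=\frac{\log(1/\delta)}{2C_0}.
\]
For small $\delta$ we have $\lambda\geq\lambda_0$ and $\eps\rho\geq\eps\lambda/M\geq\pi$. Also $\delta e^{C_0\rho}\leq\delta^{1/2}$. Hence Lemma \ref{match} gives
\[
|\Phi_1(x_1)-\Phi_2(x_2)|<7\eps<r_2.
\]
The disc $B_{r_2}(\Phi_1(x_1))$ is thus contained in both sets $\Phi_j(B_{r_1}(x_j))$. By property (b), the maps $z_j=\Phi_j^{-1}$ are holomorphic on it.

By property (a) and \eqref{size}, Lemma \ref{key} applies with $N=e^{\eps\rho}$ and $\eta=C\delta^{1/2}$. Therefore
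\[
|c_1-c_2|\leq C(1+\rho r_2)e^{-\rho r_2/2}+C\delta^{1/2}\leq C\delta^{r_2/(8C_0M)}+C\delta^{1/2},
\]
where we used $\rho\geq\lambda/M$. This proves Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\eps=r/112$. In this proof $C$ may also depend on $\cK$ and $r$. By the last part of Proposition \ref{good}, together with \eqref{size} and \eqref{crude},
\[
|u_j|,|\tilde u_j|\leq Ce^{\eps|k|}|e^{ikz}|\qquad\text{for }|z|\leq2,\ k\in\C.
\]
Use Caccioppoli's inequality in $B_{1+\eps}(0)$, and \eqref{crude} for $|k|\leq1$. This gives $\|u_j-1\|_{H^1(D)}\leq C|k|e^{(1+2\eps)|k|}$. By \eqref{aless},
\[
|\tau_1-\tau_2|\leq C\delta|k|e^{(2+4\eps)|k|}.
\]
For $z=z'\in D$ the right-hand side of \eqref{bilest} is then at most $C\delta e^{(2+7\eps)\rho}$. Lemma \ref{key} with $z_j(w)=w$ yields, for every $\rho>0$,
\[
|c_1-c_2|\leq Ce^{-(3r/4-3\eps)\rho}+C\delta e^{(2+7\eps)\rho}.
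\]
We may assume $\delta<1$, and we choose $\rho$ so that $\delta=e^{-(2+3r/4)\rho}$. Since $r\leq1$,
\[
\frac{3r/4-7\eps}{2+3r/4}\geq\frac{11r/16}{11/4}=\frac r4,
\]
and Theorem \ref{compact} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{phases}]
Divide both conductivities by $2K$ in $D$. This changes the ellipticity constant in a controlled way, and all values in $V_1\cup V_2$ become at most $1/2$.

Let $c\in V_1$ be the value on $B_r(x)\subset D$. By Lemma \ref{basic}(iii) and \eqref{holder}, the set $F(B_{r/2}(x))$ contains a disc $B_t(F(x))$, with $t=t(K,r)>0$. If $B_{t/2}(F(x))\subset D$, we apply hypothesis (b) to this smaller disc. Otherwise $B_t(F(x))$ contains a disc of radius $t/C$ outside $D$, because $D$ is Lipschitz.

In both cases there is $x'\in B_{r/2}(x)$ such that $\sqrt{\det\sigma_2}$ equals a constant $c'\in V_2\cup\{1\}$ on a disc of controlled radius centred at $F(x')$. Theorem \ref{main} gives $|c-c'|\leq C\delta^\theta$. If $c'=1$, then $C\delta^\theta\geq1/2$, and every element of $V_2$ lies within $C\delta^\theta$ of $c$. Exchanging the two conductivities completes the proof.
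\end{proof}

\begin{rem}
If $D$ is simply connected, Corollary \ref{phases} also holds with measurements on an arbitrary open arc $\Gamma\subset\partial D$. One replaces $\|\Lambda_1-\Lambda_2\|$ by the sum of the distances between the local Dirichlet-to-Neumann maps and between the local Neumann-to-Dirichlet maps; the constants then depend on $\Gamma$. This follows from the reflection used for \cite[Theorem 2.3]{ALP}. Map $D$ onto a half-disc by a bi-Lipschitz map which sends $\Gamma$ to the semicircle, and reflect the conductivities across the diameter. The sets $V_j$ and the form of hypotheses (a) and (b) are preserved. The odd and even parts of the full map on the disc are, respectively, the local Dirichlet-to-Neumann map and the inverse of the local Neumann-to-Dirichlet map.
\end{rem}

\section{Proof of Theorem \ref{opt}}\label{secopt}
For a radial conductivity on the unit disc, let $\ell_m$ be the eigenvalue of $\Lambda$ on $e^{\pm im\vartheta}$, $m\geq1$. The distance between two such maps is comparable to the supremum over $m$ of the difference of the numbers $\ell_m/m$. By symmetry $F(0)=0$.

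\begin{proof}[Proof of \textup{(i)}]
Let $h$ be radial with $\|h\|_\infty\leq1/2$. Since $\Lambda$ depends analytically on the conductivity in $L^\infty$,
\[
\frac{\ell_m(1+h)}{m}-1=T_mh+N_m(h),\qquad T_mh=2m\int_0^1h(t)\,t^{2m-1}dt,
\]
where $N_m(0)=0$ and, uniformly in $m$,
\[
|N_m(h)-N_m(h')|\leq C(\|h\|_\infty+\|h'\|_\infty)\|h-h'\|_\infty.
\]
The coefficients of a polynomial of degree at most $2n$ are bounded by $C^n$ times its norm in $L^2(1/2,1)$. Hence $T=(T_1,\dots,T_n)$ has a linear right inverse $E$, with values supported in $(1/2,1)$, whose norm from the maximum norm to $L^\infty$ is at most $C^n$.

Let $\eta=C_*^{-n}$, with a large absolute constant $C_*$, and let $h_0$ be $\eta$ times the indicator function of $\{t<1/2\}$. The map
\[
y\mapsto-Th_0-\big(N_m(h_0+Ey)\big)_{m\leq n}
\]
is a contraction of the cube $\max_m|y_m|\leq2\eta$ into itself. For its fixed point, the conductivity $1+h_0+Ey$ has $\ell_m=m$ for all $m\leq n$.

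Shrink this conductivity to the disc of radius $2r$ and extend it by $1$. The result equals $1+\eta$ on $B_r(0)$. It still has $\ell_m=m$ for $m\leq n$, and $|\ell_m/m-1|\leq C(2r)^{2m}$ for all $m$. Comparing it with the conductivity $1$, estimate \eqref{mainest} gives $C_*^{-n}\leq C(2r)^{2n\theta}$ for every $n$. This is the asserted bound on $\theta$. These conductivities converge uniformly to $1$, so together with $1$ they form a compact set.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We may assume $N\geq5$. Put $s=\log|z|$, and describe a radial conductivity, equal to $1$ near the boundary, by $p=\frac12(\log\sigma)'\in C_c^\infty(-\infty,0)$. The equation for the $m$-th mode is $(\sigma y')'=m^2\sigma y$. In terms of $y_\pm=\sigma^{1/2}(y\pm y'/m)$ it becomes
\[
y_+'=my_++py_-,\qquad y_-'=-my_-+py_+.
\]
The solution equal to $(e^{ms},0)$ to the left of the support of $p$ equals $(a(m)e^{ms},b(m)e^{-ms})$ to the right of it. With $R[p]=b/a$ we have $\ell_m/m=(1-R)/(1+R)$.

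For $m>0$ the quotient $v=y_-/y_+$ solves $v'=-2mv+p(1-v^2)$ and satisfies $|v|<1$. Hence $|R|\leq e^{2ms_1}$ if $p$ vanishes for $s\geq s_1$. The same equation shows that $R$ is Lipschitz in $p$ on bounded subsets of $L^1$, uniformly in $m>0$.

\emph{A thin layer.} The first $N$ Taylor coefficients of $b$ at $m=0$ are smooth functions of $p$. Their differentials at $p=0$ are nonzero multiples of the first $N$ moments. Take $h=g^{(N)}$, with $0\neq g\in C_c^\infty(-1,1)$. For small $t$, the implicit function theorem gives $p_0=th+O(t^2)\in C_c^\infty(-1,1)$ whose coefficients $a_0,b_0$ satisfy $b_0(m)=O(m^N)$. In particular $\int p_0=0$, because $b_0(0)=\sinh\int p_0$.

Write $\log a_0(m)=\sum_l\beta_lm^l$. Iterating the system gives
\[
a_0(m)=1+\iint_{s'<s}p_0(s)p_0(s')e^{-2m(s-s')}\,ds'\,ds+O(t^4).
\]
Since the fourth derivative of $|s|^3$ is $12$ times the Dirac mass,
\[
\beta_3=-\frac23t^2\iint h(s)h(s')|s-s'|^3\,ds'\,ds+O(t^3)=-8t^2\int\big(g^{(N-2)}\big)^2+O(t^3).
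\]
We fix a small $t$, so that $\beta_3\neq0$ and $\|p_0\|_{L^1}<1/4$.

Next choose $w\in C_c^\infty(-3,-2)$ with a unique maximum $w(s_*)=1$. We require that $w$ be analytic near $s_*$, with $w''(s_*)<0$ and $w'''(s_*)\neq0$. Put $p=w'/2$, and let $\sigma_2^\eps$ correspond to
\[
\tilde p_\eps(s)=p(s)+\eps^{-1}p_0\big((s+1)/\eps\big).
\]
Then $\log\sigma_2^\eps=w$ for $s\leq-2$, and $\max\log\sigma_2^\eps=1$. Multiplying transfer matrices, we find for $1\leq m\leq1/\eps$
\begin{equation}\label{layer}
\begin{split}
R[\tilde p_\eps]&=\frac{b_0(\eps m)e^{-2m}+a_0(-\eps m)R[p]}{a_0(\eps m)+b_0(-\eps m)e^{2m}R[p]}\\
&=R[p]\exp\Big(-2\sum_{l<N,\ l\text{ odd}}\beta_l(\eps m)^l\Big)+O(\eps^N).
\end{split}
\end{equation}
The error is uniform in $m$, since $|R[p]|\leq e^{-4m}$.

\emph{The equivalent deformation.} We use the modified Korteweg--de Vries hierarchy \cite{AKNS}. For every odd $l$ there is a differential polynomial $Y_l(p)$, without constant term, such that the derivative of $R$ at $p$ in the direction $Y_l(p)$ equals $(-2m)^lR[p]$. The first two are
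\[
Y_1=p',\qquad Y_3=(p''-2p^3)'.
\]
Put $d_l=2^{1-l}\beta_l$. Let $p_\eps$ be the Taylor polynomial in $\eps$, of degree $N-1$, of the formal solution of
\[
\partial_\eps p_\eps=\sum_{l<N,\ l\text{ odd}}l\,d_l\,\eps^{l-1}Y_l(p_\eps),\qquad p_\eps|_{\eps=0}=p.
\]
Its coefficients are differential polynomials in $p$. So $p_\eps$ is supported in $(-3,-2)$ and is uniformly analytic near $s_*$. It solves the equation up to an error $O(\eps^{N-1})$ in $C^\infty$. Consequently, uniformly in $m$,
\[
\partial_\eps R[p_\eps]=-2\Big(\sum_l l\,\beta_l\,\eps^{l-1}m^l\Big)R[p_\eps]+O(\eps^{N-1}).
\]
For $\eps m\leq1$ the integrating factor is bounded above and below. Hence $R[p_\eps]$ is also given by the last line of \eqref{layer}. For $\eps m>1$, both $R[p_\eps]$ and $R[\tilde p_\eps]$ are at most $e^{-m}$ in modulus. If $\sigma_1^\eps$ corresponds to $p_\eps$, we have therefore $\|\Lambda_1^\eps-\Lambda_2^\eps\|=O(\eps^N)$.

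On the other hand, $Y_1$ generates translations, so
\[
\log\sigma_1^\eps(s)=w(s+d_1\eps)+2d_3\eps^3(p''-2p^3)(s)+O(\eps^4).
\]
The maximum of $w$ is nondegenerate and $p(s_*)=0$. Thus
\[
\max\log\sigma_1^\eps=1+d_3w'''(s_*)\eps^3+O(\eps^4),
\]
and $d_3w'''(s_*)\neq0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
The construction is of the type introduced by Kohn and Vogelius \cite{KV}. Let $G(x)=g(|x|)x/|x|$, where $g(t)=2t$ for $t\leq1/8$, $g(t)=\sqrt{t/2}$ for $1/8\leq t\leq1/2$, and $g(t)=t$ for $t\geq1/2$. The push-forward $G_*I$ has the same Dirichlet-to-Neumann map as $I$. It equals $2^{2-d}I$ for $|x|<1/4$ and $I$ for $|x|>1/2$. In between, its tangential eigenvalue is a smooth positive function $T(|x|)$ and its radial eigenvalue is $T/4$.

Replace it in this shell by concentric layers of equal thickness, on which the conductivity is alternately $(1\pm\sqrt3/2)T$. These two values have arithmetic mean $T$ and harmonic mean $T/4$. As the thickness tends to zero, the resulting scalar conductivities $G$-converge to $G_*I$ \cite{JKO}, so every eigenvalue of the Dirichlet-to-Neumann map converges. All these conductivities equal $1$ for $|x|>1/2$. Hence their eigenvalues differ from those of $I$ by amounts which decay exponentially in the degree, uniformly along the sequence. The convergence therefore holds in norm.
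\end{proof}

\begin{rem}
In the plane, apply the last construction to the conductivity $\sigma_1$ equal to $2$ for $|x|<1/8$ and to $1$ elsewhere. It produces scalar conductivities which equal $2$ for $|x|<1/4$ and whose Dirichlet-to-Neumann maps converge to $\Lambda_1$. Looking at the annulus $1/8<|x|<1/4$, one sees that Theorem \ref{main} would be false without the map $F$, and Theorem \ref{compact} without compactness.
\end{rem}

\end{document}
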